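\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dB}[1]{\overleftarrow{dB_{#1}}}
\newcommand{\hX}{\hat X}
\newcommand{\hY}{\hat Y}
\newcommand{\hZ}{\hat Z}
\newcommand{\hT}{\hat\Theta}
\newcommand{\Err}{\mathrm{Error}_N(Y,Z)}

\title{A short proof of the rate of convergence of the Euler scheme\\
for Backward Doubly SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachouch, Ben Lasmar, Matoussi and Mnif proved that the Euler scheme for decoupled
forward-backward doubly stochastic differential equations has a mean square error of the order
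of the time step, even when the noise coefficient depends on $Z$. We give an elementary proof
of this theorem, valid for Lipschitz coefficients. The proof differentiates one step of the
scheme and never the exact solution. An energy inequality for that step and the Gaussian
Poincar\'e inequality replace the Malliavin calculus of the earlier proofs.
\end{abstract}

\noindent{\bf MSC Classification:} 60H10, 65C30.

\section{Introduction}

Nonlinear filtering and population models lead to stochastic partial differential equations
(SPDEs) of the form
\begin{equation}\label{SPDE}
du+\big(Lu+f(t,x,u,\nabla u\,\sigma)\big)\,dt+g(t,x,u,\nabla u\,\sigma)\,\dB{t}=0,
\qquad u(T,\cdot)=\Phi .
\end{equation}
Here $L$ is the generator of a possibly degenerate diffusion $X$ driven by a Brownian motion $W$,
and $\dB{t}$ is the backward It\^o differential of an independent Brownian motion $B$.
Pardoux and Peng \cite{PP} represented classical solutions of \eqref{SPDE} through the backward
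doubly stochastic differential equation (BDSDE)
\begin{equation}\label{BDSDE}
Y_s=\Phi(X_T)+\int_s^T f(r,X_r,Y_r,Z_r)\,dr+\int_s^T g(r,X_r,Y_r,Z_r)\,\dB{r}-\int_s^T Z_r\,dW_r ,
\end{equation}
and Bally and Matoussi \cite{BaM} extended the representation to Sobolev solutions.

One way to solve \eqref{SPDE} numerically is to discretize it in space, by finite differences
\cite{GK} or finite elements \cite{Wa}. Another is to discretize \eqref{BDSDE} in time and use
Monte Carlo methods. For $g=0$ the second approach was analysed by Zhang \cite{Zh} and by Bouchard
and Touzi \cite{BT}, and their rate of convergence rests on Zhang's theorem on the $L^2$-regularity
of $Z$ in time. Aman \cite{Am} treated coefficients $g$ that do not depend on $z$. Aboura \cite{Ab}
allowed such a dependence for smooth scalar equations and a closely related scheme. He used the
formula $Z=\nabla Y(\nabla X)^{-1}\sigma(X)$ and higher moments of its factors.

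For systems in which $g$ is a contraction in $z$, Bachouch, Ben Lasmar, Matoussi and Mnif
\cite[Theorem 4.1]{BBMM} proved that the Euler scheme with step $h$, started from $X_0=x$, satisfies
\begin{equation}\label{rate}
\Err\le Ch(1+|x|^2),
\end{equation}
where the left side is the square error defined in \eqref{error}. They assumed coefficients of
class $C^2_b$. Bachouch and Matoussi \cite{BM} later obtained the same rate for Lipschitz
coefficients. Both proofs establish the Malliavin differentiability of $(Y,Z)$ by Picard iteration,
derive a representation of $Z$, deduce its regularity in time, and insert this regularity into an
error bound.

In this paper we prove \eqref{rate} for Lipschitz coefficients without any of these results on $Z$.
We bound the error by the time oscillation of the \emph{approximate} process $Z^N$, which can be
estimated by ordinary calculus, because one step of the scheme is a Gaussian integral over $\R^d$.
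Averaging over an increment of $W$ lowers the mean square of the gradient of the discrete solution
by the variance of that gradient. The backward noise restores, to leading order, at most a fraction
$\alpha^2<1$ of the loss. The sum of the variances is therefore bounded, and the Poincar\'e inequality
turns this into the required bound on the oscillation. We need no Malliavin calculus, no derivative
or inverse of the flow, and no moment of the solution beyond the second. The regularity of $Z$
comes out as a corollary.

Several ingredients are borrowed. The orthogonality argument of Section \ref{sec:error} is the one
used by Aboura \cite{Ab}, following Zhang \cite{Zh}. Writing the scheme as a function of the state
and of the increments of $B$ is standard \cite{Ab,BGM}. Measuring the error by a residual of the
approximation is the viewpoint of the a posteriori estimates of Bender and Steiner \cite{BS}, and
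the regularity of an approximating system is also studied in \cite{DD}, for Volterra equations and
by Malliavin calculus. Lemma \ref{energy} is a discrete analogue of the classical gradient
estimates for degenerate parabolic SPDEs \cite{KR}. Our contribution is this one-step inequality
and its use in place of the regularity theory of $Z$.

Section \ref{sec:prelim} gives the assumptions and the scheme. Section \ref{sec:error} bounds the
error by the oscillation of $Z^N$. Section \ref{sec:reg} estimates the oscillation and proves
\eqref{rate}. Section \ref{sec:app} records two consequences.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{The forward-backward doubly stochastic equation}

Fix $T>0$ and the dimensions $d,k,l$. Let $W$ and $B$ be independent Brownian motions in $\R^d$ and
$\R^l$, defined on the product of their canonical spaces. We write $E_W$ for integration over $W$
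with the path of $B$ held fixed. Let $\Fc^W_{s,t}$ and $\Fc^B_{s,t}$ be the completed
$\sigma$-fields generated by the increments on $[s,t]$, and set
\[
\Fc_s=\Fc^W_{0,s}\vee\Fc^B_{s,T},\qquad
\Gc_s=\Fc^W_{0,s}\vee\Fc^B_{0,T},\qquad
\Hc_s=\Fc^W_{0,T}\vee\Fc^B_{s,T}.
\]
Integrals in $dW$ are It\^o integrals for the increasing family $(\Gc_s)$. Integrals in
$\overleftarrow{dB}$ are backward It\^o integrals for the decreasing family $(\Hc_s)$. For a vector,
a matrix or any other array, $|\cdot|$ is the square root of the sum of the squared entries.

The coefficients $b,\sigma,\Phi$ are defined on $\R^d$, with values in $\R^d$, $\R^{d\times d}$
and $\R^k$. The coefficients $f,g$ are defined on $[0,T]\times\R^d\times\R^k\times\R^{k\times d}$,
with values in $\R^k$ and $\R^{k\times l}$. We assume that there are $K>0$ and $0\le\alpha<1$ such
that the following hold for all values of the arguments.

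\medskip\noindent{\bf Assumption (H1).}\quad $|b(x)-b(x')|+|\sigma(x)-\sigma(x')|\le K|x-x'|$.

\medskip\noindent{\bf Assumption (H2).}\quad $|\Phi(x)-\Phi(x')|\le K|x-x'|$,\quad
$|f(t,0,0,0)|+|g(t,0,0,0)|\le K$,\quad and
\begin{align*}
|f(t,x,y,z)-f(t',x',y',z')|&\le K\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big),\\
|g(t,x,y,z)-g(t',x',y',z')|^2&\le K^2\big(|t-t'|+|x-x'|^2+|y-y'|^2\big)+\alpha^2|z-z'|^2 .
\end{align*}

These are the first two assumptions of \cite{BBMM}. The third one, (H3), asks for coefficients of
class $C^2_b$ and will not be needed. The dimensions being fixed, $C$ denotes a constant that depends
only on $T,K,\alpha,|b(0)|$ and $|\sigma(0)|$, and may change from line to line.

Let $X$ solve $dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s$ with $X_0=x$, and put $\Lambda=1+|x|^2$. It is
classical that $E\sup_s|X_s|^2\le C\Lambda$. By \cite[Theorem 1.1]{PP}, equation \eqref{BDSDE} has a
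unique solution with $(Y_s,Z_s)$ $\Fc_s$-measurable and
$E\sup_s|Y_s|^2+E\int_0^T|Z_s|^2ds<\infty$. Writing $\Theta=(X,Y,Z)$, the It\^o formula
\cite[Lemma 1.3]{PP} gives
\[
E|Y_s|^2+E\int_s^T|Z_r|^2dr=E|\Phi(X_T)|^2+E\int_s^T\big(2Y_r\cdot f(r,\Theta_r)+|g(r,\Theta_r)|^2\big)dr .
\]
Since $\alpha<1$, Young's inequality and Gronwall's lemma yield the usual bound
\begin{equation}\label{apriori}
\sup_{s\le T}E|Y_s|^2+E\int_0^T|Z_s|^2ds\le C\Lambda .
\end{equation}

We also use Gaussian integration by parts and the Gaussian Poincar\'e inequality \cite{Bo}. If
$\gamma$ has law $\mathcal N(0,hI_d)$ and $\psi:\R^d\to\R^k$ is $C^1$ with bounded derivative, then
\begin{equation}\label{gauss}
E[\psi(\gamma)\gamma^*]=h\,E[\nabla\psi(\gamma)],\qquad
E\big|\psi(\gamma)-E\psi(\gamma)\big|^2\le h\,E|\nabla\psi(\gamma)|^2 ,
\end{equation}
where $*$ denotes transposition.

\subsection{The numerical scheme}

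Let $h=T/N$, $t_n=nh$ and $I_n=[t_n,t_{n+1})$, and let $\Delta W_n,\Delta B_n$ be the increments
over $I_n$. We assume $Kh<1$, so that the implicit step below has a unique solution. Since $N$ is
then an integer larger than $KT$, we have $(1-Kh)^{-1}\le C$.

The forward scheme is $\hX_0=x$, $\hX_{n+1}=\xi_n(\hX_n)$, where
\[
\xi_n(a)=a+hb(a)+\sigma(a)\Delta W_n,\qquad a\in\R^d .
\]
It satisfies the textbook estimates \cite[Section 10.2]{KP}
\begin{equation}\label{euler}
E\max_{n\le N}|\hX_n|^2\le C\Lambda,\qquad
E|X_s-\hX_j|^2\le Ch\Lambda\quad\text{for }|s-t_j|\le h .
\end{equation}
Write $\hT_n=(\hX_n,\hY_n,\hZ_n)$ and $E_n=E[\,\cdot\,|\Fc_{t_n}]$. The backward scheme of
\cite{BBMM} starts from $\hY_N=\Phi(\hX_N)$, $\hZ_N=0$, and for $n=N-1,\dots,0$ it sets
\begin{equation}\label{scheme}
\zeta_n=\hY_{n+1}+g(t_{n+1},\hT_{n+1})\Delta B_n,\qquad
h\hZ_n=E_n[\zeta_n\Delta W_n^*],\qquad
\hY_n=E_n[\zeta_n]+hf(t_n,\hT_n).
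\end{equation}
All these variables are square integrable. As $\zeta_n$ is
$\Fc^W_{0,t_{n+1}}\vee\Fc^B_{t_n,T}$-measurable, $E_n$ in \eqref{scheme} may be replaced by
conditioning on $\Gc_{t_n}$. The continuous version of the scheme is $Y^N_T=\hY_N$ and, for
$s\in I_n$,
\begin{equation}\label{interp}
Y^N_s=\hY_{n+1}+(t_{n+1}-s)f(t_n,\hT_n)+g(t_{n+1},\hT_{n+1})(B_{t_{n+1}}-B_s)
-\int_s^{t_{n+1}}Z^N_r\,dW_r .
\end{equation}
Here $Z^N$ is the $(\Gc_s)$-adapted process determined by the requirement $Y^N_{t_n}=\hY_n$, that
is, by the martingale representation
\begin{equation}\label{mart}
\zeta_n-E_n[\zeta_n]=\int_{I_n}Z^N_s\,dW_s .
\end{equation}
The square error is
\begin{equation}\label{error}
\Err=\sup_{0\le s\le T}E|Y_s-Y^N_s|^2+E\int_0^T|Z_s-Z^N_s|^2ds .
\end{equation}

\section{The discrete time approximation error}\label{sec:error}

We measure the oscillation of $Z^N$ by
\[
R_N=\sum_{n=0}^{N-1}E\int_{I_n}\big(|Z^N_s-\hZ_n|^2+|Z^N_s-\hZ_{n+1}|^2\big)ds .
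\]
This quantity involves only the scheme.

\begin{Proposition}\label{stability}
Under {\bf (H1)} and {\bf (H2)}, $\ \Err\le C(h\Lambda+R_N)$.
\end{Proposition}

\begin{proof}
For $s\in I_n$ put
\[
\delta Z_s=Z_s-Z^N_s,\qquad
\delta f_s=f(s,\Theta_s)-f(t_n,\hT_n),\qquad
\delta g_s=g(s,\Theta_s)-g(t_{n+1},\hT_{n+1}).
\]
Let $e_n=Y_{t_n}-\hY_n$, $y_n=E|e_n|^2$, $z_n=E\int_{I_n}|\delta Z_s|^2ds$, and
\[
r_n=\sum_{j=n}^{n+1}E\int_{I_n}\big(h+|X_s-\hX_j|^2+|Y_s-Y_{t_j}|^2+|Z^N_s-\hZ_j|^2\big)ds .
\]
In this sum, \eqref{BDSDE} gives $E|Y_s-Y_{t_j}|^2\le CE\int_{I_n}(1+|\Theta_r|^2)dr$. Hence
\eqref{apriori} and \eqref{euler} show that
\begin{equation}\label{residual}
y_N+\sum_{n=0}^{N-1} r_n\le C(h\Lambda+R_N).
\end{equation}
With $\beta=(1+\alpha^2)/2\in(\alpha^2,1)$, Assumption (H2) and Young's inequality give
\begin{equation}\label{lip}
E\int_{I_n}|\delta f_s|^2ds\le C(z_n+hy_n+r_n),\qquad
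E\int_{I_n}|\delta g_s|^2ds\le\beta z_n+C(hy_{n+1}+r_n).
\end{equation}

Subtracting \eqref{interp} from \eqref{BDSDE}, we get
\[
e_n+\int_{I_n}\delta Z_s\,dW_s
=\Big(e_{n+1}+\int_{I_n}\delta g_s\,\dB{s}\Big)+\int_{I_n}\delta f_s\,ds .
\]
The two terms on the left are orthogonal in $L^2$, because $e_n$ is $\Gc_{t_n}$-measurable. So are
the two terms in parentheses, because $e_{n+1}$ is $\Hc_{t_{n+1}}$-measurable and $\delta g_s$ is
$\Hc_s$-measurable. Thus, for every $\lambda>0$,
\[
y_n+z_n\le(1+\lambda h)\Big(y_{n+1}+E\int_{I_n}|\delta g_s|^2ds\Big)
+\Big(h+\frac1\lambda\Big)E\int_{I_n}|\delta f_s|^2ds .
\]
Insert \eqref{lip}. The coefficient of $z_n$ on the right is $(1+\lambda h)\beta+C(h+1/\lambda)$.
Choosing first $\lambda$ large and then $h_0$ small, we make it at most $(1+\beta)/2$ for
$h\le h_0$. After decreasing $h_0$ to absorb the term $Chy_n$, we obtain
\[
y_n+\tfrac{1-\beta}{2}\,z_n\le(1+Ch)\,y_{n+1}+Cr_n .
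\]
The discrete Gronwall lemma, followed by summation over $n$, gives
$\max_n y_n+\sum_n z_n\le C(y_N+\sum_n r_n)$. Finally,
\[
Y_s-Y^N_s=e_N+\int_s^T\delta f_r\,dr+\int_s^T\delta g_r\,\dB{r}-\int_s^T\delta Z_r\,dW_r ,
\]
so the It\^o isometries and \eqref{lip} give the same bound for $\sup_sE|Y_s-Y^N_s|^2$. By
\eqref{residual}, this proves the proposition for $h\le h_0$.

If $h>h_0$, there are fewer than $T/h_0$ steps. By \eqref{scheme} and \eqref{mart}, each step gives
$E|\hY_n|^2+E|\hZ_n|^2+E\int_{I_n}|Z^N_s|^2ds\le C(\Lambda+E|\hY_{n+1}|^2+E|\hZ_{n+1}|^2)$.
With \eqref{apriori} and \eqref{interp} we get $\Err\le C\Lambda\le Ch\Lambda/h_0$.
\end{proof}

\section{Path regularity of the process $Z^N$}\label{sec:reg}

\subsection{An energy inequality for one step}

Define random functions of $a\in\R^d$ by $u_N=\Phi$, $v_N=0$ and the backward recursion
\begin{equation}\label{functions}
\begin{gathered}
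\varphi_{n+1}=u_{n+1}+g_{n+1}\Delta B_n,\\
hv_n(a)=E_W\big[\varphi_{n+1}(\xi_n(a))\Delta W_n^*\big],\qquad
u_n(a)=E_W\big[\varphi_{n+1}(\xi_n(a))\big]+hf_n(a),
\end{gathered}
\end{equation}
where $f_n(a)=f(t_n,a,u_n(a),v_n(a))$ and $g_n(a)=g(t_n,a,u_n(a),v_n(a))$. The functions
$u_n,v_n,g_n$ and $\varphi_{n+1}$ are random only through $\Delta B_n,\dots,\Delta B_{N-1}$.
Comparing with \eqref{scheme}, we see that
\[
\hY_n=u_n(\hX_n),\qquad \hZ_n=v_n(\hX_n),\qquad \zeta_n=\varphi_{n+1}(\hX_{n+1}).
\]

In this subsection we assume that $b,\sigma,\Phi,f(t,\cdot)$ and $g(t,\cdot)$ are $C^1$, as they are
under (H3). Then, for each path of $B$, the functions in \eqref{functions} are $C^1$ with bounded
derivatives. This follows by backward induction: differentiate under the Gaussian integral, and
apply the implicit function theorem to $u_n$, using $Kh<1$. Set
\begin{align*}
Q_n(a)&=(\nabla\varphi_{n+1})(\xi_n(a)), & P_n(a)&=E_W[Q_n(a)],\\
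V_n(a)&=E\big[|\nabla u_n(a)|^2+h|\nabla g_n(a)|^2\big], & D_n(a)&=E|Q_n(a)-P_n(a)|^2 .
\end{align*}
The energy $V_n$ and the dissipation $D_n$ are deterministic functions. Since $\Delta B_n$ is
centered and independent of $(u_{n+1},g_{n+1})$,
\begin{equation}\label{VQ}
E|\nabla\varphi_{n+1}(a)|^2=V_{n+1}(a),\qquad E|Q_n(a)|^2=E\big[V_{n+1}(\xi_n(a))\big].
\end{equation}

\begin{Lemma}\label{energy}
Let $c=(1-\alpha^2)/2$. For every $a\in\R^d$,
\begin{align}
V_n(a)&\le C, && 0\le n\le N,\label{e1}\\
V_n(a)+cD_n(a)&\le E\big[V_{n+1}(\xi_n(a))\big]+Ch, && 0\le n<N,\label{e2}\\
E|\nabla\varphi_n(a)-P_n(a)|^2&\le C\big(D_n(a)+h\big), && 1\le n<N.\label{e3}
\end{align}
\end{Lemma}

\begin{proof}
Fix $n<N$, the point $a$ and the path of $B$, and write $Q=Q_n(a)$, $P=P_n(a)$. Put
\[
q^2=E_W|Q|^2,\qquad \delta^2=E_W|Q-P|^2=q^2-|P|^2 .
\]
The Jacobian of $\xi_n$ is $I+A$, where $A=h\nabla b(a)+\sum_j\nabla\sigma^j(a)\Delta W_n^j$ and
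$\sigma^j$ is the $j$-th column of $\sigma$. By (H1), $|E_WA|\le Ch$ and $E_W|A|^4\le Ch^2$. By (H2),
\begin{equation}\label{chain}
|\nabla f_n|\le K\big(\sqrt d+|\nabla u_n|+|\nabla v_n|\big),\qquad
|\nabla g_n|^2\le K^2\big(d+|\nabla u_n|^2\big)+\alpha^2|\nabla v_n|^2 .
\end{equation}
Differentiating \eqref{functions}, we find
\begin{align*}
h\nabla v_n&=E_W\big[(Q-P)\otimes\Delta W_n\big]+E_W\big[(QA)\otimes\Delta W_n\big],\\
\nabla u_n-P&=P\,E_W[A]+E_W\big[(Q-P)A\big]+h\nabla f_n .
\end{align*}
The variables $\Delta W^j_n/\sqrt h$ are orthonormal, so Bessel's inequality bounds the first term of
$h\nabla v_n$ by $\sqrt h\,\delta$. The Cauchy--Schwarz inequality bounds the second by $Chq$. Hence
\begin{equation}\label{gradv}
\sqrt h\,|\nabla v_n|\le\delta+C\sqrt h\,q .
\end{equation}
Let $\eta=|\nabla u_n-P|$. The second identity and \eqref{chain} give
$\eta\le Chq+C\sqrt h\,\delta+Kh(\sqrt d+q+\eta+|\nabla v_n|)$. Using \eqref{gradv} and absorbing
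$Kh\eta$, we get
\begin{equation}\label{gradu}
\eta\le C\sqrt h\,\delta+Ch(1+q).
\end{equation}
Since $\delta\le q$ and $|P|\le q$, it follows from \eqref{chain}--\eqref{gradu} that
\begin{align}
|\nabla u_n|^2\le|P|^2+2q\eta+\eta^2&\le q^2-\delta^2+C\sqrt h\,\delta q+Ch(1+q^2),\label{loss}\\
h|\nabla g_n|^2&\le\alpha^2\delta^2+C\sqrt h\,\delta q+Ch(1+q^2).\label{gain}
\end{align}
Add these inequalities and use $C\sqrt h\,\delta q\le c\delta^2+C'hq^2$ to obtain
\[
|\nabla u_n|^2+h|\nabla g_n|^2+c\delta^2\le(1+Ch)q^2+Ch .
\]
Now integrate over $B$. By \eqref{VQ},
\[
V_n(a)+cD_n(a)\le(1+Ch)\,E\big[V_{n+1}(\xi_n(a))\big]+Ch .
\]
As $V_N\le C$ by (H2), backward induction gives \eqref{e1}, and then \eqref{e2} follows. Finally,
$\Delta B_{n-1}$ is independent of $(u_n,g_n,P_n)$, so the left side of \eqref{e3} equals
$E[\eta^2+h|\nabla g_n|^2]$. By \eqref{gradu} and \eqref{gain} this is at most
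$CE[\delta^2+h(1+q^2)]$. Since $E[\delta^2]=D_n(a)$ and $E[q^2]\le C$, we get \eqref{e3}.
\end{proof}

\subsection{Path regularity}

\begin{Proposition}\label{regularity}
Under {\bf (H1)} and {\bf (H2)}, $\ R_N\le Ch\Lambda$.
\end{Proposition}

\begin{proof}
In the first three steps the coefficients are $C^1$. Write
\[
\sigma_n=\sigma(\hX_n),\qquad \hat P_n=P_n(\hX_n),\qquad
\hat Q_n=Q_n(\hX_n)=\nabla\varphi_{n+1}(\hX_{n+1}),\qquad w_n=1+\max_{j\le n}|\hX_j|^2 .
\]
Then $|\sigma_n|^2\le Cw_n$ and $E[w_N]\le C\Lambda$. The pair $(w_n,\hX_n)$ is independent of
$(\Delta W_n,B)$.

\medskip\noindent{\bf First step: the total dissipation.}
Take $a=\hX_n$ in \eqref{e2} and multiply by $w_n$. Since $w_n\le w_{n+1}$ and $V_{n+1}\ge0$,
\[
c\,E[w_nD_n(\hX_n)]\le E[w_{n+1}V_{n+1}(\hX_{n+1})]-E[w_nV_n(\hX_n)]+Ch\Lambda .
\]
The sum over $n$ telescopes, and \eqref{e1} gives
\begin{equation}\label{total}
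\sum_{n=0}^{N-1}E[w_nD_n(\hX_n)]\le C\Lambda .
\end{equation}

\noindent{\bf Second step: the oscillation within an interval.}
Given $\Gc_{t_n}$, the variable $\zeta_n$ is a $C^1$ function of $\Delta W_n$ with bounded derivative
$\hat Q_n\sigma_n$. The first formula in \eqref{gauss} shows that $\hZ_n=\hat P_n\sigma_n$. Apply the
second one to $\zeta_n-\hZ_n\Delta W_n$. With \eqref{mart}, it gives
\begin{equation}\label{inside}
\begin{split}
E\int_{I_n}|Z^N_s-\hZ_n|^2ds&=E\big|\zeta_n-E_n[\zeta_n]-\hZ_n\Delta W_n\big|^2\\
&\le h\,E|(\hat Q_n-\hat P_n)\sigma_n|^2\le Ch\,E[w_nD_n(\hX_n)] .
\end{split}
\end{equation}

\noindent{\bf Third step: the jumps between intervals.}
For $n\le N-2$,
\[
\hZ_{n+1}-\hZ_n=(P_{n+1}-\nabla\varphi_{n+1})(\hX_{n+1})\,\sigma_{n+1}
+\nabla\varphi_{n+1}(\hX_{n+1})(\sigma_{n+1}-\sigma_n)+(\hat Q_n-\hat P_n)\sigma_n .
\]
The functions $P_{n+1}$ and $\nabla\varphi_{n+1}$ depend only on $B$, and $\hX$ depends only on $W$.
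In the mean squares of the first two terms we may therefore integrate over $B$ first, using
\eqref{e3} for the first and \eqref{VQ}, \eqref{e1} for the second. The third term was estimated in
\eqref{inside}. As $E|\sigma_{n+1}-\sigma_n|^2\le Ch\Lambda$, we obtain
\[
E|\hZ_{n+1}-\hZ_n|^2\le C\,E\big[w_{n+1}D_{n+1}(\hX_{n+1})+w_nD_n(\hX_n)\big]+Ch\Lambda .
\]
For the last jump, \eqref{VQ} and \eqref{e1} give
$E|\hZ_N-\hZ_{N-1}|^2=E|\hat P_{N-1}\sigma_{N-1}|^2\le C\Lambda$. Hence, by \eqref{total} and
\eqref{inside},
\[
R_N\le3\sum_{n=0}^{N-1}E\int_{I_n}|Z^N_s-\hZ_n|^2ds+2h\sum_{n=0}^{N-1}E|\hZ_{n+1}-\hZ_n|^2
\le Ch\Lambda .
\]

\noindent{\bf Fourth step: Lipschitz coefficients} (not needed under (H3)).
Convolve $b,\sigma,\Phi,f(t,\cdot)$ and $g(t,\cdot)$ with a smooth probability density supported in
a ball of radius $\varepsilon\le1$ around the origin. The new coefficients satisfy the same
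Lipschitz inequalities and differ from the old ones by at most $C\varepsilon$. The bound just proved
thus holds for them, uniformly in $\varepsilon$. Fix $N$ and let $\varepsilon\to0$. The variables
$\hX_n$ converge in $L^2$ by forward induction, and $\zeta_n,\hZ_n,\hY_n$ converge in $L^2$ by backward
induction in \eqref{scheme}. By \eqref{mart}, $Z^N$ converges in $L^2([0,T]\times\Omega)$. So $R_N$
converges, and the bound passes to the limit.
\end{proof}

\subsection{The rate of convergence}

\begin{Theorem}\label{main}
Assume {\bf (H1)} and {\bf (H2)}. There is a constant $C$, depending only on
$T,K,\alpha,|b(0)|$, $|\sigma(0)|$ and the dimension, such that for all $x\in\R^d$ and all $N$ with
$Kh<1$,
\[
\sup_{0\le s\le T}E|Y_s-Y^N_s|^2+E\int_0^T|Z_s-Z^N_s|^2ds\le Ch(1+|x|^2).
\]
\end{Theorem}

\begin{proof}
Combine Propositions \ref{stability} and \ref{regularity}.
\end{proof}

This contains \cite[Theorem 4.1]{BBMM}, which assumes (H3) in addition.

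\section{Consequences for the process $Z$ and for the SPDE}\label{sec:app}

The regularity of $Z$, which was the main step of the earlier proofs, now follows from the theorem.

\begin{Corollary}
Let $\bar Z_n=h^{-1}E_n\int_{I_n}Z_s\,ds$. Under the assumptions of Theorem \ref{main},
\[
\sum_{n=0}^{N-1}E\int_{I_n}|Z_s-\bar Z_n|^2ds\le\sum_{n=0}^{N-1}E\int_{I_n}|Z_s-\hZ_n|^2ds
\le Ch(1+|x|^2).
\]
\end{Corollary}

\begin{proof}
The variable $\bar Z_n$ is the best $\Fc_{t_n}$-measurable approximation of $Z$ in
$L^2(I_n\times\Omega)$, which gives the first inequality. The middle sum is at most $2\,\Err+2R_N$.
\end{proof}

Now let $u(t,x)=Y^{t,x}_t$, where $Y^{t,x}$ solves \eqref{BDSDE} for the diffusion started from $x$ at
time $t$. This is the random field that represents the solution of \eqref{SPDE} in \cite{PP,BaM}. The
functions $u_n$ of \eqref{functions} approximate its values on the time grid.

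\begin{Corollary}
Under the assumptions of Theorem \ref{main}, for every measurable weight $\rho\ge0$,
\[
\max_{0\le n\le N}E\int_{\R^d}|u(t_n,x)-u_n(x)|^2\rho(x)\,dx\le Ch\int_{\R^d}(1+|x|^2)\rho(x)\,dx .
\]
\end{Corollary}

\begin{proof}
The proof of Theorem \ref{main} applies on $[t_n,T]$, with the same step and the same constants. At the
initial time it gives $E|u(t_n,x)-u_n(x)|^2\le Ch(1+|x|^2)$. Integrate this against $\rho$.
\end{proof}

The separate application in \cite[Section 5]{BBMM} also considers starting times off the grid and the
field $\nabla u\,\sigma$. We do not treat these here.

\begin{thebibliography}{99}

\bibitem{Ab} O. Aboura. On the discretization of backward doubly stochastic differential equations.
arXiv:0907.1406, 2009.

\bibitem{Am} A. Aman. A numerical scheme for backward doubly stochastic differential equations.
{\it Bernoulli} 19 (2013), 93--114.

\bibitem{BBMM} A. Bachouch, M.\,A. Ben Lasmar, A. Matoussi and M. Mnif. Euler time discretization of
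backward doubly SDEs and application to semilinear SPDEs. {\it Stoch. Partial Differ. Equ. Anal.
Comput.} 4 (2016), 592--634. Numbering refers to arXiv:1302.0440.

\bibitem{BGM} A. Bachouch, E. Gobet and A. Matoussi. Empirical regression method for backward doubly
stochastic differential equations. {\it SIAM/ASA J. Uncertain. Quantif.} 4 (2016), 358--379.

\bibitem{BM} A. Bachouch and A. Matoussi. Zhang $L^2$-regularity for the solutions of backward doubly
stochastic differential equations under globally Lipschitz continuous assumptions.
arXiv:1709.07627, 2017.

\bibitem{BaM} V. Bally and A. Matoussi. Weak solutions for SPDEs and backward doubly stochastic
differential equations. {\it J. Theoret. Probab.} 14 (2001), 125--164.

\bibitem{BS} C. Bender and J. Steiner. A posteriori estimates for backward SDEs.
{\it SIAM/ASA J. Uncertain. Quantif.} 1 (2013), 139--163.

\bibitem{Bo} V.\,I. Bogachev. {\it Gaussian Measures}. American Mathematical Society, 1998.

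\bibitem{BT} B. Bouchard and N. Touzi. Discrete-time approximation and Monte-Carlo simulation of
backward stochastic differential equations. {\it Stochastic Process. Appl.} 111 (2004), 175--206.

\bibitem{DD} P. Diaz-Lozano and G. Di Nunno. H\"older regularity for backward stochastic Volterra
integral equations and applications to numerical schemes. arXiv:2607.04012, 2026.

\bibitem{GK} I. Gy\"ongy and N.\,V. Krylov. Accelerated finite difference schemes for linear stochastic
partial differential equations in the whole space. {\it SIAM J. Math. Anal.} 42 (2010), 2275--2296.

\bibitem{KP} P.\,E. Kloeden and E. Platen. {\it Numerical Solution of Stochastic Differential
Equations}. Springer, 1992.

\bibitem{KR} N.\,V. Krylov and B.\,L. Rozovskii. Characteristics of degenerating second-order parabolic
It\^o equations. {\it J. Soviet Math.} 32 (1986), 336--348.

\bibitem{PP} E. Pardoux and S. Peng. Backward doubly stochastic differential equations and systems of
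quasilinear SPDEs. {\it Probab. Theory Related Fields} 98 (1994), 209--227.

\bibitem{Wa} J.\,B. Walsh. Finite element methods for parabolic stochastic PDE's.
{\it Potential Anal.} 23 (2005), 1--43.

\bibitem{Zh} J. Zhang. A numerical scheme for BSDEs. {\it Ann. Appl. Probab.} 14 (2004), 459--488.

\end{thebibliography}
\end{document}
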